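\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\lift}{\rightsquigarrow}

\begin{document}

\title{The universality of multimonoidal monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(p,q)$-oidal monad on a category with $n=p+q$ compatible monoidal structures passes these structures on to its algebras. We prove that this construction and its dual generate all multimonoidal categories. Every locally presentable $n$-oidal category whose products preserve colimits in each variable is obtained from the Cartesian category of sets in $4n+4$ steps, each of which takes the algebras of a $(p,q)$-oidal monad or the coalgebras of a $(p,q)$-oidal comonad. Hence every small $n$-oidal category embeds in such a tower. No relation between the $n$ units is assumed. The main ingredient is a reduction of arbitrary $n$-oidal categories to those with a common unit, from which the original category can be recovered. The length of the tower has the optimal order of growth: there are examples which require both a monad and a comonad of each of the $n-1$ mixed types.
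\end{abstract}

\maketitle

\section*{Introduction}

Many familiar monoidal categories are made from simpler ones by taking the algebras of a monad. This happens in two ways. If the monad is opmonoidal, then the product of the base category lifts along the forgetful functor \cite{Moerdijk,McCrudden}; modules over a bialgebra are the standard example. If the monad is monoidal, then the product lifts along the free algebra functor, by means of Linton's coequalizers \cite{Linton,Kock,Seal}. In this way the tensor product of abelian groups arises from the Cartesian product of sets.

A category may also carry $n$ monoidal structures, related by interchange morphisms which need not be invertible. Such categories were introduced in \cite{BFSV} with one unit shared by all products, and in \cite{AM} with $n$ different units. Following B\"ohm \cite{Bohm} we call them {\em $n$-oidal}; for $n=2$ they are the duoidal categories. Aguiar, Haim and L\'opez Franco \cite{AHL} showed that the two ways of lifting can be combined. A {\em $(p,q)$-oidal monad} is monoidal for the first $p$ products and opmonoidal for the remaining $q$. Under assumptions on coequalizers its algebras form an $n$-oidal category again. B\"ohm \cite{Bohm} explained this mixed lifting by a formal theory, in which it is the action of a symmetric monoidal double functor.

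These results produce new multimonoidal categories from old ones. The aim of this paper is to determine which ones they produce if we start from sets, with all $n$ products Cartesian, and use comonads as well as monads. The answer is that they produce all of them. Every locally presentable $n$-oidal category with cocontinuous products is the top of a tower of $4n+4$ Eilenberg--Moore constructions over $\Set$ (Theorem \ref{thm:main}). Consequently every small $n$-oidal category embeds fully in the top of such a tower. We know of no earlier theorem of this kind, even for duoidal categories.

For $n=1$ the statement is elementary. Presheaves on a free monoidal category are graded sets, which are comonadic over $\Set$; and presheaves on any other monoidal category are monadic over graded sets. For $n\geq 2$ this argument breaks down, since liftings of the pure types $(n,0)$ and $(0,n)$ never make an invertible unit comparison non-invertible. The mixed types are indispensable. We give an example for which every tower contains both a monad and a comonad of type $(m,n-m)$, for each $0<m<n$ (Proposition \ref{prop:lower}). So the necessary length grows linearly in $n$.

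The proof has two parts. The first one treats {\em normal} $n$-oidal categories, whose units agree (Sections \ref{sec:species} and \ref{sec:normal}). We start from Joyal's species \cite{Joyal} and separate the products one at a time, by comonads which add labels to the edges of a complete graph. The final labels are those of Berger's complete graph operad \cite{Berger}. The coherence theorem of \cite{BFSV} then leads to an arbitrary normal category.

The second part removes the assumption on the units (Section \ref{sec:units}), and it uses no coherence theorem. Garner and L\'opez Franco \cite{GLF} normalize a duoidal category by taking bimodules over its second unit; see also \cite{EHR}. The free bimodule functor need not be faithful, so this process can lose information. We first enlarge the category by gluing. Then we apply the idea of normalization to a two-element grading, rather than to the category itself. The result has one fewer distinct unit, and the original category is recovered from it by one comonad and two monads.

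Unlike \cite{Bohm}, we work in the 2-category of categories only. The tools are collected in Sections \ref{sec:liftings} and \ref{sec:constructions}.

\section{Multimonoidal liftings}\label{sec:liftings}

We begin by fixing notation and the meaning of one step in a tower. Throughout, $n\geq 1$ and $p+q=n$.

An {\em $n$-oidal category} (an $n$-monoidal category in \cite[Chapter 7]{AM}) has monoidal structures $(\ot_i,I_i)$ for $1\leq i\leq n$ and, for $i<j$, morphisms
\begin{gather*}
(A\ot_jB)\ot_i(C\ot_jD)\to(A\ot_iC)\ot_j(B\ot_iD),\\
I_i\to I_i\ot_jI_i,\qquad I_j\ot_iI_j\to I_j,\qquad \iota:I_i\to I_j .
\end{gather*}
These morphisms and the associativity and unit isomorphisms are called the {\em constraints}. A {\em term} is a composite of products and units in which no variable is repeated.

We write $\Cat_{pq}$ for the 2-category of $n$-oidal categories and functors which are, compatibly, monoidal for the first $p$ and opmonoidal for the last $q$ products \cite[Section 1]{Bohm}. The axioms will be used in the following form. For any $p$, an $n$-oidal category is the same as a $q$-oidal object in the Cartesian 2-category $\Cat_{p0}$, and also the same as a $p$-oidal object in $\Cat_{0q}$.

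A 1-cell of $\Cat_{n0}$ is simply called {\em monoidal}. It is a functor, monoidal for each product, whose structure maps commute with all constraints. It is {\em strong for $\ot_i$} if the binary and nullary structure maps for $\ot_i$ are invertible, and {\em strong} if this holds for all $i$. The last unit $I_n$ is a monoidal functor from the terminal category.

A symmetric monoidal category is $n$-oidal with all products equal. This is how we regard $(\Set,\times)$ and $(\Ab,\ot)$. The opposite of an $n$-oidal category is $n$-oidal with the products in the reverse order; duality always refers to this. We call an $n$-oidal category {\em presentable} if it is locally presentable \cite{AR} and its products preserve colimits in each variable.

A {\em $(p,q)$-oidal adjunction} $F\dashv U:\cat B\to\cat A$ is an adjunction in $\Cat_{pq}$. By doctrinal adjunction \cite{Kelly} it amounts to an ordinary adjunction in which $U$ is monoidal, $U$ is strong for the last $q$ products, and the mates of its structure maps for the first $p$ products are invertible. We express the last condition by saying that $F$ is strong for these products. Such adjunctions compose. They induce a $(p,q)$-oidal monad $UF$ on $\cat A$ and a $(p,q)$-oidal comonad $FU$ on $\cat B$.

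\begin{definition}\label{def:lifting}
Let $F\dashv U:\cat B\to\cat A$ be a $(p,q)$-oidal adjunction. We call $\cat B$ a {\em monadic lifting} of $\cat A$ of type $(p,q)$ if one of the following holds.
\begin{itemize}
\item[(R)] $U$ is conservative. Both categories have reflexive coequalizers, preserved by $U$ and, in each variable, by the first $p$ products.
\item[(S)] The counit has a natural section and idempotents split in $\cat B$.
\end{itemize}
Dually, $\cat A$ is a {\em comonadic lifting} of $\cat B$ of type $(p,q)$ if one of the following holds.
\begin{itemize}
\item[(R$'$)] $F$ is conservative. Both categories have coreflexive equalizers, preserved by $F$ and, in each variable, by the last $q$ products.
\item[(S$'$)] The unit has a natural retraction and idempotents split in $\cat A$.
\end{itemize}
We write $\cat X\lift\cat Y$ if $\cat Y$ is a monadic or comonadic lifting of $\cat X$.
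\end{definition}

Under (R) the monad $UF$ satisfies the hypotheses of \cite[Theorem 9.1]{AHL}. Under (S) the Linton coequalizers split, so they are preserved by all functors and no exactness hypothesis is needed. In both cases the lifting is given by the formulae of \cite{AHL,Bohm}:

\begin{proposition}\label{prop:EM}
If $\cat B$ is a monadic lifting of $\cat A$, then $U$ is monadic. The $n$-oidal structure of $\cat B\simeq\cat A^T$ is determined by the $(p,q)$-oidal monad $T=UF$. The last $q$ products are lifted along $U$, and the first $p$ are given by Linton's coequalizers. The dual statement holds for comonadic liftings.
\end{proposition}

\begin{proof}
Under (R) monadicity follows from Beck's theorem. A left adjoint with an idempotent complete domain and a naturally split unit is comonadic \cite[Proposition 3.16]{Mesablishvili}, and the dual of this covers (S).

Every object $X$ has the presentation $FUFUX\rightrightarrows FUX\to X$. This is a reflexive coequalizer, and it splits under (S). In either case these presentations are preserved, simultaneously in all variables, by each term in the first $p$ products. Since $F$ is strong for them, for $i\leq p$ the $i$-th unit is $FI_i$ and we obtain Linton's coequalizer
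$$
F(TUX\ot_iTUY)\rightrightarrows F(UX\ot_iUY)\to X\ot_iY .
$$
The last $q$ products are preserved by $U$, and their algebra structures come from the opmonoidal structures of $T$.

It remains to see that the constraints are determined. For a term $\theta$, let $\varphi_\theta:F\theta(UX_1,\dots,UX_k)\to\theta(X_1,\dots,X_k)$ be the transpose of the structure map of $U$. A constraint $\alpha:\theta\to\theta'$ satisfies $\alpha\varphi_\theta=\varphi_{\theta'}F\alpha$. Its source is of the form $\theta=\theta_0(\theta_1,\dots,\theta_l)$, where $\theta_0$ involves only the first $p$ products and $\theta_1,\dots,\theta_l$ only the last $q$. Up to isomorphism, $\varphi_\theta$ is therefore $\theta_0$ applied to counits. This is an epimorphism, so the equation determines $\alpha$.
\end{proof}

\section{Coreflections, comma categories and convolution}\label{sec:constructions}

This section contains three ways of making $n$-oidal categories. Their later use will spare us any direct verification of the axioms. The first one is a variant of Day's reflection theorem \cite{Day:reflection}.

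\begin{lemma}\label{lem:corefl}
Let $\cat K$ be a full coreflective subcategory of an $n$-oidal category $\cat E$, with inclusion $u$ and coreflector $r$. Assume that
\begin{enumerate}
\item $\cat K$ contains the first $p$ units and is closed under the first $p$ products;
\item the class of morphisms inverted by $r$ is closed under the last $q$ products.
\end{enumerate}
Then $\cat K$ is $n$-oidal and $u\dashv r$ is a $(p,q)$-oidal adjunction. The products, units and morphisms $\iota$ of $\cat K$ are obtained by applying $r$ to those of $\cat E$. Moreover, any $(p,q)$-oidal adjunction $F\dashv U:\cat E\to\cat A$ for which $F$ takes values in $\cat K$ restricts to a $(p,q)$-oidal adjunction between $\cat A$ and $\cat K$.
\end{lemma}

\begin{proof}
By (1), $\cat K$ is $p$-oidal and $u\dashv r$ is an adjunction in $\Cat_{p0}$. We work in this 2-category, in which $\cat E$ is a $q$-oidal object. For $j>p$ equip $\cat K$ with the 1-cells $r\ot_j(u\times u)$ and $rI_j$. By (2) and induction, for each term $\theta$ in the last $q$ products, with $k$ variables, the counit of $u\dashv r$ induces an isomorphism $\theta_{\cat K}\,r^k\cong r\,\theta_{\cat E}$.

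Since the unit $1\to ru$ is invertible, precomposition with $r^k$ is bijective on 2-cells. So the constraints of the $q$-oidal object $\cat E$ descend uniquely to $\cat K$, and they satisfy the same equations. Thus $\cat K$ is a $q$-oidal object and $r$ is a strong morphism of $q$-oidal objects. This proves the first claims.

Finally, if $F$ takes values in $\cat K$, then the 2-cell $urF\to F$ of $\Cat_{pq}$ is invertible. Hence $rF\dashv Uu$ is an adjunction in $\Cat_{pq}$.
\end{proof}

The dual lemma concerns a full reflective subcategory which contains the last $q$ units and is closed under the last $q$ products. The morphisms inverted by the reflector must then be closed under the first $p$ products.

\begin{lemma}\label{lem:comma}
For a monoidal functor $G:\cat B\to\cat A$, the comma category $\cat A\downarrow G$ is $n$-oidal, with the structure computed componentwise. If $\cat A$ and $\cat B$ are presentable and $G$ is accessible, then it is presentable and its colimits are componentwise.
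\end{lemma}

\begin{proof}
The $i$-th product of $A\to GB$ and $A'\to GB'$ is $A\ot_iA'\to GB\ot_iGB'\to G(B\ot_iB')$, and the unit is $I_i\to GI_i$. The componentwise constraints are morphisms of the comma category because the structure maps of $G$ commute with constraints. The comma category is accessible \cite{AR} and its colimits are componentwise, which gives the last claim.
\end{proof}

The third construction is Day convolution \cite{Day:convolution}; for duoidal categories see \cite{BookerStreet}. We convolve some of the products only.

\begin{lemma}\label{lem:Day}
Let $\cat D$ be a small $p$-oidal category and $\cat L$ a presentable $n$-oidal category. Then $[\cat D^\op,\cat L]$ is a presentable $n$-oidal category, whose first $p$ products are given by convolution and whose last $q$ products are pointwise. A strong functor $h:\cat D\to\cat D'$ induces a $(p,q)$-oidal adjunction $h_!\dashv h^*$ between left Kan extension and restriction.
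\end{lemma}

\begin{proof}
First let $\cat L$ be presentable and merely $p$-oidal. For a term $\theta$ in the convolution products, morphisms $\theta(P_1,\dots,P_k)\to Q$ correspond to natural families
\begin{equation}\label{eq:Day}
\theta(P_1d_1,\dots,P_kd_k)\to Q\,\theta(d_1,\dots,d_k).
\end{equation}
Through this bijection the constraints of $\cat L$ and $\cat D$ induce constraints on $[\cat D^\op,\cat L]$, which inherit the axioms.

Any monoidal functor between such categories $\cat L$, cocontinuous or not, acts on the families \eqref{eq:Day}. So $[\cat D^\op,-]$ is a 2-functor on a full sub-2-category of $\Cat_{p0}$. It preserves finite products, hence $q$-oidal objects. This proves the first claim.

Restriction $h^*$ is a 1-cell of $\Cat_{p0}$ which is 2-natural in $\cat L$. Thus it is monoidal, and strict for the pointwise products. By \eqref{eq:Day} and cocontinuity of the products, morphisms $\theta(h_!P_1,\dots,h_!P_k)\to Q$ correspond to morphisms $\theta(P_1,\dots,P_k)\to h^*Q$. So $h_!$ is strong for the first $p$ products.
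\end{proof}

For a small $n$-oidal category $\cat C$ we write $\widehat{\cat C}=[\cat C^\op,\Set]$, with all $n$ products given by convolution. The Yoneda embedding is strong. Any strong functor from $\cat C$ to a presentable $n$-oidal category extends to a strong left adjoint on $\widehat{\cat C}$.

\begin{lemma}\label{lem:dense}
Every presentable $n$-oidal category $\cat L$ is a monadic lifting of type $(n,0)$ of $\widehat{\cat C}$, for some small full $n$-oidal subcategory $\cat C$ of $\cat L$.
\end{lemma}

\begin{proof}
Close a small dense subcategory under the products and units. The resulting $\cat C$ is dense, so the strong left adjoint $\widehat{\cat C}\to\cat L$ has a fully faithful right adjoint. Thus (S) holds.
\end{proof}

\section{Species of labelled graphs}\label{sec:species}

In this section the $n$ products are separated from each other by a sequence of comonads. We fix a set $X$ of colours.

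For $0\leq m\leq n$ let $\Lambda_m$ consist of the labels $1^+,1^-,\dots,m^+,m^-$ and, if $m<n$, one further label $*$. Define an involution on $\Lambda_m$ which exchanges $i^+$ with $i^-$ and fixes $*$. Define {\em heights} by
$$
|i^+|=i,\qquad |i^-|=i+1,\qquad |{*}|=m+1 .
$$
The involution changes heights by at most one.

An {\em $m$-graph} $g$ is a finite $X$-coloured set $V$ with a label $g(a,b)\in\Lambda_m$ for each ordered pair of distinct vertices, such that $g(a,b)$ and $g(b,a)$ correspond under the involution. Let $\cat S_m$ be the category of presheaves on the groupoid of $m$-graphs and their isomorphisms.

An ordered partition $V=V_1\sqcup V_2$, possibly with empty parts, is an {\em $i$-cut} of $g$ if $|g(a,b)|\leq i$ for all $a\in V_1$ and $b\in V_2$. Put
\begin{equation}\label{eq:cuts}
(P\ot_iQ)(g)=\coprod_{i\text{-cuts }(V_1,V_2)}P(g|_{V_1})\times Q(g|_{V_2}).
\end{equation}
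The common unit is a point on the empty graph and is empty elsewhere.

Summing over all ordered partitions instead gives the symmetric monoidal Cauchy product. The value of a term in the products \eqref{eq:cuts} is a subobject of the corresponding Cauchy product. It is indexed by those partitions $(V_1,\dots,V_k)$ which are {\em admissible} in the following sense: $|g(a,b)|\leq i$ whenever $a\in V_s$, $b\in V_t$, $s<t$, and the variables $s$ and $t$ meet at $\ot_i$ in the term.

The associativity and unit isomorphisms of the Cauchy product restrict to these subobjects. So does its interchange
$$
(A\ot_jB)\ot_i(C\ot_jD)\to(A\ot_iC)\ot_j(B\ot_iD)\qquad(i<j).
$$
Indeed, the only condition in the target which is not immediate concerns a vertex $c$ of $C$ and a vertex $b$ of $B$, and there $|g(c,b)|\leq|g(b,c)|+1\leq i+1\leq j$. The axioms are inherited from the Cauchy product. Hence $\cat S_m$ is a presentable $n$-oidal category. Its products preserve connected limits in each variable.

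The category $\cat S_0$ is that of $X$-coloured species, with all products equal to the Cauchy product.

\begin{lemma}\label{lem:S0}
$\cat S_0$ is a comonadic lifting of $\Set$ of type $(n,0)$.
\end{lemma}

\begin{proof}
The left adjoint $\Phi P=\int^VP(V)\times\mathbb N^V$ is strong symmetric monoidal, as $\mathbb N^{V\sqcup V'}\cong\mathbb N^V\times\mathbb N^{V'}$. We have
$$
\Phi P=\coprod P(V)/\mathrm{Aut}(V,w),
$$
where the sum is over the isomorphism classes of coloured finite sets $V$ with a map $w:V\to\mathbb N$. For injective $w$ the summand is $P(V)$, so $\Phi$ is conservative. It also preserves monomorphisms.

Let $f,f':P\to Q$ have a common retraction, and suppose that $\Phi f$ and $\Phi f'$ agree on the class of $x\in P(V)$. Then $\sigma\cdot fx=f'x$ for some $\sigma\in\mathrm{Aut}(V,w)$. Applying the retraction gives $\sigma\cdot x=x$, hence $fx=f'x$. So $\Phi$ preserves coreflexive equalizers and (R$'$) holds.
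\end{proof}

\begin{lemma}\label{lem:Sm}
For $1\leq m\leq n$, $\cat S_m$ is a comonadic lifting of $\cat S_{m-1}$ of type $(m,n-m)$.
\end{lemma}

\begin{proof}
Let $\pi:\Lambda_m\to\Lambda_{m-1}$ fix $i^\pm$ for $i<m$ and send the other labels to $*$. It induces a discrete fibration between the groupoids of graphs. The restriction $\pi^*:\cat S_{m-1}\to\cat S_m$ has the left adjoint
$$
(\pi_!P)(g)=\coprod_{\pi g'=g}P(g'),
$$
which is conservative and preserves connected limits.

As $\pi$ does not raise heights, each $i$-cut of $g'$ is an $i$-cut of $\pi g'$. The resulting inclusions $\pi^*P\ot_i\pi^*Q\subseteq\pi^*(P\ot_iQ)$ are restrictions of identities between Cauchy products, so they make $\pi^*$ monoidal. For $i>m$ they are equalities, because all heights are at most $m+1$.

For $i\leq m$, each label in $\Lambda_{m-1}$ of height at most $i$ has exactly one preimage of height at most $i$. For $*$ this concerns only $i=m$, and the preimage is $m^+$. Consequently, given an $i$-cut $(V_1,V_2)$ of $g$ and lifts of $g|_{V_1}$ and $g|_{V_2}$, there is a unique lift of $g$ extending them for which $(V_1,V_2)$ is an $i$-cut. This says that the mate $\pi_!(P\ot_iQ)\to\pi_!P\ot_i\pi_!Q$ is invertible. Both functors preserve the unit. So the adjunction is $(m,n-m)$-oidal and satisfies (R$'$).
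\end{proof}

\section{Normal multimonoidal categories}\label{sec:normal}

An $n$-oidal category is {\em $p$-normal} if $I_p\to I_{p+1}\to\dots\to I_n$ are all invertible. Every $n$-oidal category is $n$-normal, and a $1$-normal one is called {\em normal}. In this section we reach all normal presentable categories from $\cat S_n$.

The {\em $n$-fold monoidal categories} of \cite[Definition 1.7]{BFSV} are the $n$-oidal categories in which the products are strict and share their unit, and in which the three constraints between units are identities. Let $W$ be the set of {\em words} on $X$, that is, the free algebra on $X$ for $n$ associative operations $\ot_i$ with a common unit $1$.

\begin{lemma}\label{lem:strict}
A small normal $n$-oidal category $\cat C$ with object set $X$ is equivalent to an $n$-fold monoidal category $\cat C'$ whose algebra of objects is $W$.
\end{lemma}

\begin{proof}
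Transporting the units along $\iota$, we may assume that they all equal $I$ and that each $\iota$ is the identity. By the unit and counit laws, $I\ot_iI\to I$ and $I\to I\ot_jI$ are then unit isomorphisms.

A word other than $1$ is either a letter, or uniquely of the form $w_1\ot_i\dots\ot_iw_k$ with $k\geq2$, where no $w_s$ is $1$ or a proper $\ot_i$-product. Define $[w]\in\cat C$ recursively, taking $[1]=I$, $[x]=x$, and bracketing from the left. For every $i$, each word $w$ is uniquely a product of $k\geq0$ words which are indecomposable for $\ot_i$, and $[w]$ is the left bracketed product of their values. So Mac Lane's coherence theorem gives associative and unital isomorphisms $[v]\ot_i[w]\cong[v\ot_iw]$.

Put $\cat C'(v,w)=\cat C([v],[w])$ and transport the structure along these isomorphisms. The products become strict, and the constraints between the units become identities.
\end{proof}

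A word $w$ has an $n$-graph $g_w$, whose vertices are the occurrences of letters. If $a$ stands to the left of $b$ and they meet at $\ot_i$, then $g_w(a,b)=i^+$. The graph records the order of the letters, so it has no non-trivial automorphism. It also determines $w$: the outermost factors of a proper $\ot_i$-product are separated by exactly those gaps across which all labels are equal, and this label is $i^+$. Induced subgraphs of $g_w$ are the graphs of the words obtained by deleting letters. So \eqref{eq:cuts} defines an $n$-oidal structure on $\Set^W$ as well.

Let $\cat W$ be the free $n$-fold monoidal category on the set $X$. Its set of objects is $W$. We use the coherence theorem \cite[Definition 3.1 and Theorem 3.6]{BFSV}, which states the following. The morphisms $v\to w$ of $\cat W$ are the colour preserving bijections $\sigma$ between the occurrences of letters such that, whenever $a$ precedes $b$ and they meet at $\ot_i$ in $v$, either $\sigma a$ precedes $\sigma b$ and they meet at $\ot_j$ with $j\geq i$, or $\sigma b$ precedes $\sigma a$ and they meet at $\ot_j$ with $j>i$. The interchanges are the evident bijections. In our notation the condition reads
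\begin{equation}\label{eq:BFSV}
|g_v(a,b)|\leq|g_w(\sigma a,\sigma b)|\qquad\text{for all }a\neq b .
\end{equation}

\begin{proposition}\label{prop:normal}
Every normal presentable $n$-oidal category $\cat A$ is the top of a tower of $n+5$ liftings of presentable $n$-oidal categories,
$$
\Set\lift\cat S_0\lift\dots\lift\cat S_n\lift\Set^W\lift\widehat{\cat W}\lift\widehat{\cat C}\lift\cat A .
$$
\end{proposition}

\begin{proof}
Choose $\cat C$ and the last step by Lemma \ref{lem:dense}, and let $X$ be the object set of $\cat C$. Lemmas \ref{lem:S0} and \ref{lem:Sm} lead to $\cat S_n$.

The restriction $\cat S_n\to\Set^W$ is strong. It has a fully faithful right adjoint, which extends by one-point sets. This is a monadic lifting of type $(n,0)$, by (S).

Next, let $\theta$ be a term. By \eqref{eq:BFSV}, a morphism $v\to\theta(w_1,\dots,w_k)$ in $\cat W$ is the same as an admissible partition $(V_1,\dots,V_k)$ of $g_v$ together with morphisms $v|_{V_s}\to w_s$. (The inequalities for pairs in the reverse order follow, since the involution changes heights by at most one.) By the Yoneda lemma, the convolution products of $\widehat{\cat W}$ are therefore given by \eqref{eq:cuts}. The constraints of $\cat W$ merely reorder the parts of the partition, as do those of the Cauchy product. So the restriction $\widehat{\cat W}\to\Set^W$ is strong. It is conservative and has both adjoints. This is a monadic lifting of type $(0,n)$, by (R).

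Finally, let $\cat C'$ be as in Lemma \ref{lem:strict}. Freeness gives a strict functor $h:\cat W\to\cat C'$ which is the identity on objects. Then $h^*$ is conservative and cocontinuous. By Lemma \ref{lem:Day} and (R), $\widehat{\cat C}\simeq\widehat{\cat C'}$ is a monadic lifting of $\widehat{\cat W}$ of type $(n,0)$.
\end{proof}

\section{Separating the units}\label{sec:units}

In this section $1\leq p<n$, and $\cat L$ is an additive, presentable, $(p+1)$-normal $n$-oidal category. We construct a $p$-normal category from which $\cat L$ is obtained in three steps. The first task is to enlarge $\cat L$ so that it has a coreflection and a reflection, each of which inverts $I_p\to I_{p+1}$.

\begin{lemma}\label{lem:B}
There is an additive, presentable, $p$-normal $n$-oidal category $\cat B$ and a monoidal functor $\Gamma:\cat L\to\cat B$ whose left adjoint $F$ is strong for the first $p$ products.
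\end{lemma}

\begin{proof}
Since $\cat L$ is a $p$-oidal object of $\Cat_{0q}$, the hom category $\cat{Com}=\Cat_{0q}(1,\cat L)$ is $p$-oidal. Its objects are those of $\cat L$ equipped with compatible comonoid structures for the last $q$ products. Its last unit $I_p$ is a monoidal functor $1\to\cat{Com}$. So the slice $\cat{Com}/I_p$ is $p$-oidal by Lemma \ref{lem:comma}, and its $p$-th unit is terminal. Let $\cat D$ be a small full $p$-oidal subcategory of the slice, and $s:\cat D\to\cat L$ the forgetful functor.

Take $\cat B=[\cat D^\op,\Ab]$ as in Lemma \ref{lem:Day}. Its $p$-th unit is $\mathbb Z\cat D(-,I_p)$, which is the constant functor $\mathbb Z$. The later units are constant at $\mathbb Z$ too, and the maps $\iota$ between them are identities. So $\cat B$ is $p$-normal.

Put $\Gamma Y=\cat L(s-,Y)$. For $f:sd\to Y$ and $f':sd'\to Y'$, the binary structure map sends $f\ot f'$ to $f\ot_if'$ if $i\leq p$. If $j>p$ and $d=d'$, it sends $f\ot f'$ to $(f\ot_jf')\delta_j$, where $\delta_j$ is the comultiplication of $d$. The nullary maps are given by the identity of $I_i$ and by the counits, respectively.

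These maps commute with the constraints. For constraints among the first $p$ products this holds because $s$ is strict. For those among the last $q$ it expresses that each $d$ is a 1-cell of $\Cat_{0q}$. For the mixed ones it is the definition of the comonoid structures of $d\ot_id'$ and $I_i$, by means of those very constraints.

The left adjoint $F$ sends $\mathbb Z\cat D(-,d)$ to $sd$. So it is strong for the first $p$ products on these objects, and hence everywhere by cocontinuity.
\end{proof}

By Lemma \ref{lem:comma}, $\cat L_1=\cat B\downarrow\Gamma$ is an additive, presentable, $(p+1)$-normal $n$-oidal category. Tensoring its last unit with abelian groups gives a cocontinuous monoidal functor
$$
G:\Ab\to\cat L_1,\qquad V\mapsto V\cdot I_n .
$$
It is strong for the last $q$ products, since $\cat L_1$ is $(p+1)$-normal. Put $\cat M=\cat L_1\downarrow G$. This is again additive, presentable and $(p+1)$-normal. Its objects are triples $(b,Y,V)$ in $\cat B\times\cat L\times\Ab$, equipped with morphisms $b\to\Gamma Y$ and $(b,Y)\to GV$. Its $n$-oidal structure and its colimits are componentwise.

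\begin{lemma}\label{lem:M}
$\cat L$ is a monadic lifting of $\cat M$ of type $(n,0)$. Moreover, $\cat M$ has locally presentable full subcategories $\cat P$ and $\cat R$ with the following properties.
\begin{enumerate}
\item $\cat P$ is coreflective and satisfies the hypotheses of Lemma \ref{lem:corefl}.
\item $\cat R$ is reflective and satisfies the dual hypotheses.
\item The coreflector $c$ and the reflector $\ell$ are cocontinuous endofunctors of $\cat M$, and both invert $I_p\to I_{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection $\cat M\to\cat L$ is strict and has the fully faithful right adjoint $Y\mapsto(\Gamma Y,Y,0)$. So (S) holds.

Let $\cat P$ consist of the objects for which the transpose $Fb\to Y$ is invertible. It is coreflective, with $c(b,Y,V)=(b,Fb,V)$. It contains the first $p$ units and is closed under the first $p$ products, because $F$ is strong for them. A morphism is inverted by $c$ exactly when its components in $\cat B$ and $\Ab$ are invertible. This class is closed under all products. It contains $I_p\to I_{p+1}$, because $\cat B$ and $\Ab$ are $p$-normal.

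Let $\cat R$ consist of the objects for which $(b,Y)\to GV$ is invertible. It is reflective, with $\ell(b,Y,V)=(GV,V)$. It contains the last $q$ units and is closed under the last $q$ products, because $G$ is strong for them. A morphism is inverted by $\ell$ exactly when its component in $\Ab$ is invertible. Again this class is closed under all products and contains $I_p\to I_{p+1}$.

Cocontinuity of $c$ and $\ell$ follows from that of $F$ and $G$. Finally $\cat R\simeq\Ab$, and $\cat P$ is equivalent to the comma category of the cocontinuous functor $b\mapsto(b,Fb)$ and $G$. So both are locally presentable.
\end{proof}

Now let $S=\{0,1\}$ be the commutative monoid with product $\max$, regarded as a discrete symmetric monoidal category. Let $\overline S$ be the category of its action on itself. Its objects are $0$ and $1$, and a morphism $s\to t$ is an element $a\in S$ with $\max(a,s)=t$. Composition and the symmetric monoidal product are both given by $\max$. There are two non-identity morphisms, $0\to1$ and an idempotent $e:1\to1$. The latter is the product of $0\to 1$ with the identity of $1$.

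Apply Lemma \ref{lem:Day} to the opposites of the strict symmetric monoidal functors $1\leftarrow S\to\overline S$. We obtain $n$-oidal categories
$$
\cat E_1=[S,\cat M],\qquad\cat E_2=[\overline S,\cat M]
$$
and two $(p,q)$-oidal adjunctions, which we now describe. From here on $X$, $Y$, $Z$ denote objects of $\cat M$, and $i\leq p<j$.

An object of $\cat E_1$ is a pair $(Y,X)$. The last $q$ products are componentwise, and
$$
(Y,X)\ot_i(Y',X')=\bigl(Y\ot_iY',\ (Y\ot_iX')\oplus(X\ot_iY')\oplus(X\ot_iX')\bigr),
$$
with unit $(I_i,0)$. The adjunction between $\cat E_1$ and $\cat M$ has left adjoint $(Y,X)\mapsto Y\oplus X$ and right adjoint $X\mapsto(X,X)$.

For an object of $\cat E_2$, let $Y$ be its value at $0$. Split its value at $1$ as $Z\oplus X$, where $Z$ is the image and $X$ is the kernel of $e$. The morphism out of $Y$ lands in $Z$. Thus $\cat E_2$ is equivalent to the category of pairs $(Y\to Z,X)$, consisting of an arrow and an object of $\cat M$.

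\begin{lemma}\label{lem:E2}
The $k$-th unit of $\cat E_2$ is $(I_k=I_k,0)$ for every $k$, and the maps $\iota$ are given by those of $\cat M$. The $k$-th product of $(Y\to Z,X)$ and $(Y'\to Z',X')$ is $(Y\ot_kY'\to Z\ot_kZ',X'')$, where
\begin{equation}\label{eq:E2}
X''=\begin{cases}
(Y\ot_kX')\oplus(X\ot_kY')\oplus(X\ot_kX')&\text{if }k\leq p,\\
(Z\ot_kX')\oplus(X\ot_kZ')\oplus(X\ot_kX')&\text{if }k>p.
\end{cases}
\end{equation}
The adjunction between $\cat E_1$ and $\cat E_2$ has the left and right adjoints
$$
(Y,X)\mapsto(Y\to Y\oplus X,\ X),\qquad(Y\to Z,X)\mapsto(Y,\ Z\oplus X).
$$
The projection onto the last summand $X$ is a natural retraction of its unit.
\end{lemma}

\begin{proof}
As $0$ is initial in $\overline S$, the units for convolution are constant functors, like the pointwise ones. For $k>p$ the product is pointwise. The idempotent $e\ot_ke$ has image $Z\ot_kZ'$, and its kernel is as stated.

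For $k\leq p$ use \eqref{eq:Day}, omitting the subscript $k$. A morphism from the product to an object $(\tilde Y\to\tilde Z,\tilde X)$ is a natural family $m_{st}$, with $s,t\in\{0,1\}$. Naturality in $e$ says that
\begin{itemize}
\item $m_{11}$ vanishes on $Z\ot X'$ and $X\ot Z'$, and maps $Z\ot Z'$ to $\tilde Z$ and $X\ot X'$ to $\tilde X$;
\item $m_{01}$ maps $Y\ot Z'$ to $\tilde Z$ and $Y\ot X'$ to $\tilde X$, and symmetrically for $m_{10}$.
\end{itemize}
Naturality in $0\to1$ says that the components of $m_{01}$ and $m_{10}$ into $\tilde Z$ are induced by $m_{11}$, and that $m_{00}$ and $m_{11}$ form a morphism from the arrow $Y\ot Y'\to Z\ot Z'$ to the arrow $\tilde Y\to\tilde Z$. The three components into $\tilde X$ are unconstrained. This proves \eqref{eq:E2}.

The right adjoint is restriction. The left Kan extension of $(Y,X)$ takes at $1$ the value $Y\oplus X_1\oplus X_e$, where $X_1$ and $X_e$ are copies of $X$ indexed by the endomorphisms of $1$. The idempotent $e$ fixes $Y\oplus X_e$ and sends $X_1$ identically to $X_e$. So its kernel is a copy of $X$, and the inclusion of $X_1$ has the identity as its component into this kernel.
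\end{proof}

The point of \eqref{eq:E2} is that the first $p$ products act on $X$ through $Y$ only, and the last $q$ through $Z$ only. This allows us to coreflect $Y$ and to reflect $Z$ independently.

\begin{proposition}\label{prop:units}
There are additive presentable $n$-oidal categories $\cat A$ and $\cat K$, with $\cat A$ $p$-normal, and liftings
$$
\cat A\lift\cat K\lift\cat M\lift\cat L .
$$
The first is comonadic of type $(p,q)$, the second is monadic of type $(p,q)$, and the third is monadic of type $(n,0)$.
\end{proposition}

\begin{proof}
The third lifting is that of Lemma \ref{lem:M}.

{\em The category $\cat K$.} Let $\cat K\subseteq\cat E_1$ consist of the pairs $(Y,X)$ with $Y\in\cat P$. The coreflector is $(Y,X)\mapsto(cY,X)$. By Lemma \ref{lem:M}(1) and the description of $\cat E_1$, Lemma \ref{lem:corefl} applies. So $\cat K$ is $n$-oidal.

Composing adjunctions, we get a $(p,q)$-oidal adjunction between $\cat K$ and $\cat M$. Its left adjoint is $(Y,X)\mapsto Y\oplus X$ and its right adjoint is $X\mapsto(cX,X)$. The counit $cX\oplus X\to X$ is naturally split by the second injection. So $\cat M$ is a monadic lifting of $\cat K$, by (S).

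{\em The category $\cat A$.} Let $\cat E_3\subseteq\cat E_2$ consist of the objects $(Y\to Z,X)$ with $Z\in\cat R$. It contains the last $q$ units and is closed under the last $q$ products. Its reflector replaces $Z$ by $\ell Z$. A morphism is inverted by the reflector exactly when its components at $Y$ and $X$ are invertible and its component at $Z$ is inverted by $\ell$. This class is closed under the first $p$ products, since $Z$ does not occur in the first line of \eqref{eq:E2}. By the dual of Lemma \ref{lem:corefl}, $\cat E_3$ is $n$-oidal and the reflection is a $(p,q)$-oidal adjunction.

Let $\cat A\subseteq\cat E_3$ consist of the objects with, in addition, $Y\in\cat P$. It contains the first $p$ units of $\cat E_3$ and is closed under its first $p$ products. Its coreflector replaces $Y$ by $cY$. A morphism is inverted by the coreflector exactly when its components at $Z$ and $X$ are invertible and its component at $Y$ is inverted by $c$. This class is closed under the last $q$ products, since $Y$ does not occur in the second line of \eqref{eq:E2}. By Lemma \ref{lem:corefl}, $\cat A$ is $n$-oidal.

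The $k$-th unit of $\cat A$ is $(cI_k\to\ell I_k,0)$, and its maps $\iota$ have the components $c\iota$ and $\ell\iota$. Since $\cat M$ is $(p+1)$-normal, Lemma \ref{lem:M}(3) shows that $\cat A$ is $p$-normal.

As categories, $\cat K\simeq\cat P\times\cat M$ and $\cat A\simeq(\cat P\downarrow\cat R)\times\cat M$. Both are additive and locally presentable, with colimits computed componentwise in $\cat M$. Their products are built from those of $\cat M$, direct sums, $c$ and $\ell$. So they preserve colimits in each variable.

{\em The first lifting.} The composite $\cat K\to\cat E_1\to\cat E_2\to\cat E_3$ is the left adjoint of a $(p,q)$-oidal adjunction. It sends $(Y,X)$ to $(Y\to\ell(Y\oplus X),X)$, which lies in $\cat A$. By the last claim of Lemma \ref{lem:corefl} we obtain a $(p,q)$-oidal adjunction between $\cat K$ and $\cat A$. Its unit
$$
(Y,X)\to\bigl(Y,\ \ell(Y\oplus X)\oplus X\bigr)
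$$
is naturally retracted by the projection onto $X$, by Lemma \ref{lem:E2}. So $\cat K$ is a comonadic lifting of $\cat A$, by (S$'$).
\end{proof}

\section{Towers of Eilenberg--Moore categories}\label{sec:towers}

We now combine the two parts, and then show that no mixed type can be dispensed with.

\begin{theorem}\label{thm:main}
For every presentable $n$-oidal category $\cat L$ there is a tower
$$
\Set=\cat A_0\lift\cat A_1\lift\dots\lift\cat A_{4n+4}=\cat L
$$
of presentable $n$-oidal categories, where all products of $\Set$ are Cartesian. Thus each $\cat A_{k+1}$ is the Eilenberg--Moore category of a $(p,q)$-oidal monad or comonad on $\cat A_k$, for some $p+q=n$, with the lifted $n$-oidal structure.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dense}, $\widehat{\cat C}\lift\cat L$ for a small $n$-oidal category $\cat C$. Equip $[\cat C^\op,\Ab]$ with its $n$ convolution products. The pointwise free abelian group functor $\widehat{\cat C}\to[\cat C^\op,\Ab]$ is a strong and conservative left adjoint.

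It also preserves coreflexive equalizers. Indeed, let maps of sets $f$ and $f'$ have a common retraction. Then $fx=f'y$ implies $x=y$. So a relation $\sum_xa_x(fx-f'x)=0$ forces $a_x=0$ whenever $fx\neq f'x$. Hence (R$'$) holds and $[\cat C^\op,\Ab]\lift\widehat{\cat C}$.

The category $[\cat C^\op,\Ab]$ is additive, presentable and $n$-normal. Apply Proposition \ref{prop:units} successively for $p=n-1,\dots,1$. This exhibits it as the top of a tower of $3(n-1)$ liftings over a normal presentable category. By Proposition \ref{prop:normal}, that category is reached from $\Set$ in $n+5$ liftings. The total is $(n+5)+3(n-1)+2=4n+4$. The last sentence of the theorem is Proposition \ref{prop:EM}.
\end{proof}

Applying the theorem to $\widehat{\cat C}$ and using the Yoneda embedding, we obtain the following.

\begin{corollary}\label{cor:small}
Every small $n$-oidal category admits a fully faithful strong functor into an $n$-oidal category which is obtained from $\Set$ by $4n+4$ liftings.
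\end{corollary}

\begin{proposition}\label{prop:lower}
There is a small $n$-oidal category $\cat C$ with the following property. If $\cat C$ admits a faithful strong functor into the top of a tower of liftings over $\Set$, then for every $0<m<n$ the tower contains both a monadic and a comonadic lifting of type $(m,n-m)$. In particular its length is at least $2n-2$.
\end{proposition}

\begin{proof}
Fix $m$ and put $J=I_{m+1}$. Inserting $\iota:I_m\to J$ on the left or on the right gives a pair of morphisms
\begin{equation}\label{eq:pair}
J\rightrightarrows J\ot_mJ .
\end{equation}
They are equal in $\Set$. We claim that their equality is inherited by every lifting which is not comonadic of type $(m,n-m)$.

Let $F\dashv U:\cat B\to\cat A$ be $(p,q)$-oidal. If $m<p$, then $F$ takes the pair of $\cat A$ to that of $\cat B$, up to isomorphism. So equality passes from $\cat A$ to $\cat B$, and also from $\cat B$ to $\cat A$ if $F$ is faithful.

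If $m\geq p$, then $UJ\cong J$. The image under $U$ of the pair of $\cat B$ is the pair of $\cat A$ followed by the structure map $UJ\ot_mUJ\to U(J\ot_mJ)$. So equality passes from $\cat A$ to $\cat B$ if $U$ is faithful. If $m>p$, then this structure map is invertible, and equality passes from $\cat B$ to $\cat A$. Since monadic and comonadic functors are faithful, the claim follows.

Dually, equality of the two morphisms $I_m\ot_{m+1}I_m\rightrightarrows I_m$ is inherited by every lifting which is not monadic of type $(m,n-m)$. Both equalities are reflected by faithful strong functors.

Let $\cat F_m$ be a skeleton of the category of finite sets, with the coproduct as its first $m$ products and the Cartesian product as the others. In $\cat F_m$ the pair \eqref{eq:pair} consists of the two injections $1\rightrightarrows1+1$, which differ. The dual pair differs in $\cat F_{n-m}^\op$. So we may take $\cat C=\prod_{0<m<n}(\cat F_m\times\cat F_m^\op)$.
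\end{proof}

\begin{remark}
The tower of Theorem \ref{thm:main} contains $3n-3$ liftings of mixed type: for each $0<m<n$, one from Lemma \ref{lem:Sm} and two from Proposition \ref{prop:units}. Proposition \ref{prop:lower} shows that $2n-2$ can be necessary, and that neither monads nor comonads suffice on their own when $n\geq2$. We do not know the exact minimum.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} is also an induction principle. Suppose that a property holds for $\Set$ and passes along the liftings of Definition \ref{def:lifting} between presentable $n$-oidal categories. Then it holds for all presentable $n$-oidal categories. If it is also reflected by fully faithful strong functors, then it holds for all small $n$-oidal categories.
\end{remark}

\end{document}
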